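\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fso}{\mathfrak{so}}
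\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Proper symplectic realizations\\ and cocompact lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cocompact lattice in a Lie group gives rise to a proper symplectic realization of the dual of its Lie algebra. Crainic, Fernandes and M\u{a}rcu\c{t} asked whether such a lattice is necessary \cite{CFM}. We show that it is not, with solvable, nilpotent and perfect counterexamples. The smallest ones have dimension four, which is optimal. Our construction gives proper realizations for all two-step nilpotent Lie algebras, for all semidirect products of a semisimple Lie algebra with a symplectic representation, and for the Poincar\'e algebras of every signature.
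\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A Poisson structure is in general degenerate, and its rank can vary from point to point. One way to study it is to present the Poisson manifold as a quotient of a symplectic manifold, that is, to find a \emph{symplectic realization}. Realizations always exist, by the work of Karasev and Weinstein. Complete ones exist exactly when the Poisson manifold is integrable, by a theorem of Crainic--Fernandes \cite{CF}. We refer to \cite{CFM} for an account of this theory.

It is much more restrictive to ask that the realization be a \emph{proper} map, and the existence problem is already nontrivial for the linear Poisson structure on the dual of a Lie algebra $\g$. There is a standard sufficient condition. If a Lie group $G$ integrating $\g$ contains a cocompact lattice $\Gamma$, then $T^*(\Gamma\backslash G)\to\g^*$ is a proper realization. This covers the semisimple Lie algebras, by Borel \cite{Borel}, and the nilpotent Lie algebras with rational structure constants, by Malcev. Crainic, Fernandes and M\u{a}rcu\c{t} \cite[Ch.~12]{CFM} pose the problem of characterizing the Lie algebras whose dual has a proper realization, and ask whether every such Lie algebra comes from a Lie group with a cocompact lattice.

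In this paper we answer the latter question in the negative. Our realizations are built from a lattice in a larger Lie group $L$, and $\g$ appears as the kernel of a $2$-cocycle on the Lie algebra of $L$, possibly up to a compact summand. The cocycle is an arbitrary real one, unrelated to the lattice. For this reason $\g$ escapes the arithmetic constraints that a lattice would impose.

\paragraph{\bf Statement of results}
All our realizations come from one criterion (see Thm.~\ref{thm:main}, which also allows for a compact summand). Orthogonals are taken with respect to the cocycle.

\begin{thmnonumber}
Let $\fl$ be the Lie algebra of a connected Lie group with a cocompact lattice, and let $\sigma$ be a $2$-cocycle on $\fl$ with kernel $\g$. Suppose that $\fl$ has an ideal $\fn$ with $\fn\cap\g=0$ and $\fn^\perp\subset\g+\fn$. Then $\g^*$ has a proper symplectic realization.
\end{thmnonumber}

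In \S\ref{sec:solv} and \S\ref{sec:perfect} we apply the criterion to four classes of Lie algebras (see Thm.~\ref{thm:metab}, Thm.~\ref{thm:twostep}, Thm.~\ref{thm:sympl} and Thm.~\ref{thm:poincare}):

\begin{thmnonumber}
The dual of each of the following Lie algebras has a proper symplectic realization with connected fibers:
\begin{itemize}
\item[i)] every unimodular $\fa\ltimes V$, where $\fa$ is abelian and acts on $V$ by semisimple operators,
\item[ii)] every two-step nilpotent Lie algebra,
\item[iii)] every $\h\ltimes V$, where $\h$ is semisimple and preserves a symplectic form on $V$,
\item[iv)] $\fso(p,q)\ltimes\RR^{p+q}$, for all $p$ and $q$.
\end{itemize}
\end{thmnonumber}

\noindent Unimodularity is a necessary condition, so the existence problem is completely solved within these classes. Each class contains counterexamples to the question above (see Cor.~\ref{cor:dim4}, Cor.~\ref{cor:nil} and Prop.~\ref{prop:nolattice}):

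\begin{thmnonumber}
For the following Lie algebras $\g$, the dual $\g^*$ has a proper symplectic realization, but no Lie group with Lie algebra $\g$ has a cocompact lattice:
\begin{itemize}
\item[i)] $\RR\ltimes\RR^3$, where $\RR$ acts by $\mathrm{diag}(1,\sqrt2,-1-\sqrt2)$,
\item[ii)] the two-step nilpotent Lie algebra defined by almost any bracket $\wedge^2\RR^6\to\RR^4$,
\item[iii)] $\fsp_{2n}(\RR)\ltimes\RR^{2n}$, for $n\ge1$,
\item[iv)] $\fso(p,q)\ltimes\RR^{p+q}$, for $p,q\ge1$ and $p+q\ge5$.
\end{itemize}
There is no such Lie algebra of dimension less than four.
\end{thmnonumber}

We do not obtain a characterization valid for all Lie algebras. In particular we do not know whether unimodularity is always sufficient; see Rem.~\ref{rem:open}.

\paragraph{\bf Conventions}
Lie algebras are finite dimensional, and real unless another field is specified. In a semidirect product $\h\ltimes V$ with a representation, $V$ is an abelian ideal. The linear function on $\g^*$ given by $x\in\g$ is denoted by $\ell_x$, and $\{\ell_x,\ell_y\}=\ell_{[x,y]}$. Hamiltonian vector fields are $X_f=\{f,\cdot\}$. The annihilator of a subspace $\fm$ is denoted by $\fm^\circ$.

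\section{Realizations from compact quotients of Lie groups}\label{sec:main}

We first recall what a proper realization of $\g^*$ implies about $\g$, and how lattices enter. In \S\ref{subsec:main} we state our criterion, Thm.~\ref{thm:main}. In \S\ref{subsec:derived} we spell out the special case that is needed for solvable Lie algebras.

\subsection{Background on symplectic realizations}

\begin{defi}
A \textbf{symplectic realization} of a Poisson manifold $P$ is a symplectic manifold $S$ together with a surjective submersion $\mu\colon S\to P$ which is a Poisson map. It is \textbf{proper} if $\mu$ is a proper map.
\end{defi}

\begin{defi}
A \textbf{cocompact lattice} in a Lie group $G$ is a discrete subgroup $\Gamma$ such that $\Gamma\backslash G$ is compact. We say that a Lie algebra \textbf{admits a lattice} if some Lie group integrating it has a cocompact lattice.
\end{defi}

\begin{rem}
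If $\g$ admits a lattice, then the simply connected Lie group integrating $\g$ has a cocompact lattice. To see this, intersect the given lattice with the identity component and take the preimage in the universal cover.
\end{rem}

\begin{ex}[{\bf Magnetic cotangent bundles}]\label{ex:magnetic}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $L$, and put $M:=\Gamma\backslash L$. Left-invariant vector fields descend to $M$ and trivialize $TM$, so we regard elements of the Lie algebra $\fl$ as vector fields on $M$. Let $\sigma\in\wedge^2\fl^*$ be a \textbf{$2$-cocycle}, meaning that
$$\sigma([x,y],z)+\sigma([y,z],x)+\sigma([z,x],y)=0 .$$
There is a unique bivector field on $M\times\fl^*$ such that
\begin{equation}\label{eq:bracket}
\{f,f'\}=0,\qquad \{\ell_x,f\}=x(f),\qquad \{\ell_x,\ell_y\}=\ell_{[x,y]}+\sigma(x,y)
\end{equation}
for all $f,f'\in C^\infty(M)$ and $x,y\in\fl$. The Jacobi identity holds on triples $(\ell_x,\ell_y,f)$ because $\fl$ acts on $M$, and on triples $(\ell_x,\ell_y,\ell_z)$ because $\sigma$ is a cocycle. On the remaining triples it is trivial. The first two relations in \eqref{eq:bracket} show that the bivector field is nondegenerate. Hence $M\times\fl^*$ is a symplectic manifold; it is $T^*M$ with the magnetic term given by $\sigma$.

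For $\sigma=0$, the projection $M\times\fl^*\to\fl^*$ is a proper symplectic realization.
\end{ex}

The next proposition collects standard observations. We include the proof, since we use them to show that our results are sharp.

\begin{prop}\label{prop:necessary}
Let $\mu\colon S\to\g^*$ be a proper symplectic realization. Then:
\begin{itemize}
\item[i)] $\g$ is unimodular, i.e. $\tr(\ad_x)=0$ for all $x\in\g$,
\item[ii)] $\dim S\ge2\dim\g$, and if equality holds then $\g$ admits a lattice.
\end{itemize}
\end{prop}

\begin{proof}
The vector field $X_{\mu^*\ell_x}$ is $\mu$-related to $X_{\ell_x}$, whose flow is $\xi\mapsto\xi\circ e^{t\ad_x}$. As $\mu$ is proper, $X_{\mu^*\ell_x}$ is complete.

i) The push-forward of the Liouville measure under the proper surjective submersion $\mu$ has the form $\rho\,d\xi$, with $\rho$ smooth and positive. It is invariant under the above flows, so $\rho(\xi\circ e^{t\ad_x})\,e^{t\tr(\ad_x)}=\rho(\xi)$. Now set $\xi=0$.

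ii) The vector fields $X_{\mu^*\ell_x}$ are tangent to the compact manifold $N:=\mu^{-1}(0)$. For $x\neq0$ they vanish nowhere, because $\mu$ is a submersion. So the simply connected group $G$ acts locally freely on $N$, and $\dim S-\dim\g=\dim N\ge\dim\g$. In case of equality all orbits are open, hence compact, and any stabilizer is a cocompact lattice in $G$.
\end{proof}

\subsection{The main theorem}\label{subsec:main}

Let $\sigma$ be a $2$-cocycle on $\fl$. For a subspace $\fn\subset\fl$ we write $\fn^\perp:=\{x\in\fl:\sigma(x,\fn)=0\}$. The cocycle identity implies that $\ker\sigma:=\fl^\perp$ is a Lie subalgebra. The proof of the following statement is given in Appendix~\ref{app:proof}.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $L$. Let $\sigma$ be a $2$-cocycle on its Lie algebra $\fl$, and put $\fs:=\ker\sigma$. Assume the following:
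\begin{itemize}
\item[a)] there is an ideal $\fn$ of $\fl$ such that $\fn\cap\fs=0$ and $\fn^\perp\subset\fs+\fn$,
\item[b)] $\fs=\g\oplus\fk$ is a direct sum of Lie algebras, where $\fk$ is the Lie algebra of a compact connected subgroup $K\subset L$ whose right action on $\Gamma\backslash L$ is free.
\end{itemize}
Then $(\Gamma\backslash L/K)\times\g^*$ carries a symplectic form for which the projection onto $\g^*$ is a Poisson map. In particular, $\g^*$ has a proper symplectic realization with connected fibers.
\end{thm}

\begin{rem}\label{rem:free}
The stabilizer in $K$ of the point $\Gamma l$ is the finite group $K\cap l^{-1}\Gamma l$. Hence the action in b) is free whenever $\Gamma$ is torsion-free.
\end{rem}

\begin{rem}
The proof restricts the symplectic manifold of Ex.~\ref{ex:magnetic} to the preimage of a linear slice in $\fl^*$, as in the construction of transverse Poisson structures \cite{We}. In general this only works near the origin, and the induced bracket on the slice is not linear. By a well-known observation of Molino, the bracket is linear when $\fs$ has an invariant complement. Condition a) ensures that the construction is global and the bracket is linear, without requiring such a complement.
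\end{rem}

Here is an example in which $L$ is only slightly larger than the group of $\g$.

\begin{ex}\label{ex:quaternion}
Let $B$ be a quaternion division algebra over $\QQ$ with $B\otimes\RR\cong M_2(\RR)$, and let $\cO\subset B$ be an order. The group $\cO^1$ of elements of norm one is a cocompact lattice in $SL_2(\RR)$. Let $SL_2(\RR)$ act on $M_2(\RR)$ by left multiplication. Then $\cO^1\ltimes\cO$ is a cocompact lattice in $L:=SL_2(\RR)\ltimes M_2(\RR)$.

As a representation, $M_2(\RR)=V\oplus W$ is the sum of its two columns. Let $\sigma$ be the area form on $W$, extended by zero on $\fsl_2(\RR)\oplus V$. It is a cocycle because the area form is invariant. Its kernel is
$$\g=\fsl_2(\RR)\ltimes\RR^2,$$
and condition a) holds for $\fn=W$. Taking $K$ trivial, we obtain a proper realization of $\g^*$ of dimension $7+5=12$.

Neither column contains a nonzero element of $\cO$, since $B$ is a division algebra. In fact $\g$ admits no lattice (Prop.~\ref{prop:nolattice}), so by Prop.~\ref{prop:necessary} the dimension $12$ is the smallest possible.
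\end{ex}

\subsection{Subalgebras containing the derived algebra}\label{subsec:derived}

\begin{cor}\label{cor:derived}
Let $\fl_1$ be a Lie algebra that admits a lattice, and let $\g\subset\fl_1$ be a subspace containing $[\fl_1,\fl_1]$. Then $\g^*$ has a proper symplectic realization with connected fibers, of dimension $2\dim\fl_1$.
\end{cor}

\begin{proof}
Regard $\fn:=\g^\circ\subset\fl_1^*$ as an abelian Lie algebra. The direct sum $\fl:=\fl_1\oplus\fn$ admits a lattice. Define
$$\sigma\big((x,\alpha),(x',\alpha')\big):=\alpha(x')-\alpha'(x).$$
The kernel of $\sigma$ is $\g$. It contains $[\fl,\fl]$, so $\sigma$ is a cocycle. The subspace $\fn$ is an ideal, and $\fn^\perp=\g\oplus\fn$. Thus Thm.~\ref{thm:main} applies with $K$ trivial. The realization has dimension $\dim\fl+\dim\g=2\dim\fl_1$.
\end{proof}

\begin{rem}
In this special case there is a direct description. Let $M_1$ be a compact quotient by a lattice of a group integrating $\fl_1$. Elements of $\g^\circ$ define closed $1$-forms on $M_1$, so they act on $T^*M_1$ by symplectic translations along the fibers. The quotient of $T^*M_1$ by any lattice in the vector space $\g^\circ$ is a proper realization of $\g^*$.
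\end{rem}

\section{Solvable Lie algebras}\label{sec:solv}

We apply Cor.~\ref{cor:derived} to two classes of solvable Lie algebras. The first one, treated in \S\ref{subsec:metab}, contains the counterexamples of lowest dimension. Nilpotent Lie algebras are treated in \S\ref{subsec:nil}.

\subsection{Background on lattices}

We need the following classical results. Item iii) is used in \S\ref{sec:perfect} only.

\begin{thm}\label{thm:lattices}\leavevmode
\begin{itemize}
\item[i)] \emph{(Malcev, see \cite[Ch.~II]{Rag})} A nilpotent Lie algebra admits a lattice if and only if it has a basis with rational structure constants.
\item[ii)] \emph{(Mostow, see \cite[Ch.~III]{Rag})} A cocompact lattice in a simply connected solvable Lie group meets the nilradical in a cocompact lattice.
\item[iii)] \emph{(Wang \cite{Wang}, see also \cite[Ch.~VIII]{Rag})} Let $G$ be a connected Lie group whose Levi subalgebra has no compact ideal other than $0$. Then a cocompact lattice in $G$ meets the radical in a cocompact lattice.
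\end{itemize}
\end{thm}

\subsection{Semidirect products of abelian Lie algebras}\label{subsec:metab}

\begin{thm}\label{thm:metab}
Let $\fa$ be an abelian Lie algebra acting on $V$ by operators that are diagonalizable over $\CC$, and let $\g:=\fa\ltimes V$. Then $\g^*$ has a proper symplectic realization if and only if $\g$ is unimodular. In that case the fibers can be taken connected.
\end{thm}

\begin{proof}
One implication is Prop.~\ref{prop:necessary} i). For the other, assume that $\g$ is unimodular and that $V\ne0$.

The operators commute, so we can identify $V$ with an algebra $E:=\RR^r\times\CC^s$ in such a way that $a\in\fa$ acts as multiplication by an element $\rho(a)\in E$. Let $E_0\subset E$ be the hyperplane of elements whose multiplication operator has real trace zero. Unimodularity says that $\rho(\fa)\subset E_0$.

There is a number field $F$ with $r$ real and $s$ complex places. Indeed, a real polynomial with $r$ simple real roots and $s$ pairs of simple non-real roots can be approximated by a rational one of the same degree that satisfies Eisenstein's criterion. Identify $F\otimes_\QQ\RR$ with $E$. The ring of integers $\cO$ becomes a cocompact lattice in $E$. Consider the discrete subgroup
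$$\Lambda:=\{a\in E_0: e^a\in\cO^\times\}.$$
It contains $(2\pi i\ZZ)^s$. Its image under the exponential map consists of the units that are positive at all real places, and these have finite index in $\cO^\times$. By Dirichlet's unit theorem, $\Lambda$ is therefore cocompact in $E_0$.

Let $a\in E_0$ act on $E$ as multiplication by $e^a$. Then $\Lambda\ltimes\cO$ is a cocompact lattice in the Lie group $E_0\ltimes E$. Hence the Lie algebra $\fl_1:=\ker\rho\oplus(E_0\ltimes E)$ admits a lattice. A choice of complement to $\ker\rho$ in $\fa$ gives
$$\g\cong\ker\rho\oplus(\rho(\fa)\ltimes E)\subset\fl_1 .$$
This subalgebra contains $[\fl_1,\fl_1]$, since the latter lies in $E$. We conclude by Cor.~\ref{cor:derived}.
\end{proof}

For $t>1$, denote by $\g_t$ the Lie algebra $\RR\ltimes\RR^3$ in which $1\in\RR$ acts by
$$A_t:=\mathrm{diag}(1,\,t,\,-1-t).$$
These Lie algebras are pairwise non-isomorphic, because $\g_t$ determines the eigenvalues of $A_t$ up to a common factor.

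\begin{cor}\label{cor:dim4}\leavevmode
\begin{itemize}
\item[i)] For every $t>1$, the dual $\g_t^*$ has a proper symplectic realization of dimension $10$.
\item[ii)] The Lie algebra $\g_t$ admits a lattice for at most countably many $t$, and it admits none if $t$ is an irrational algebraic number.
\item[iii)] If $\dim\g\le3$ and $\g^*$ has a proper symplectic realization, then $\g$ admits a lattice.
\end{itemize}
\end{cor}

\begin{proof}
i) In the proof of Thm.~\ref{thm:metab} we have $r=3$, $s=0$ and $\ker\rho=0$, so $\dim\fl_1=5$.

ii) Let $\Gamma$ be a cocompact lattice in the simply connected group $\RR\ltimes\RR^3$. By Thm.~\ref{thm:lattices} ii), $\Gamma\cap\RR^3$ is a cocompact lattice in $\RR^3$. Since $\Gamma$ is cocompact, it has an element whose projection $\tau$ to $\RR$ is nonzero. Conjugation by this element shows that $e^{\tau A_t}$ preserves $\Gamma\cap\RR^3$. So its eigenvalues $\alpha:=e^{\tau}\neq1$ and $\alpha^t$ are algebraic numbers. This leaves countably many possibilities for $t$. By the Gelfond--Schneider theorem, $\alpha^t$ is transcendental when $\alpha\ne0,1$ is algebraic and $t$ is algebraic and irrational, so such $t$ do not occur.

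iii) By Prop.~\ref{prop:necessary}, $\g$ is unimodular. In dimension at most $2$ it is then abelian, and every unimodular Lie algebra of dimension $3$ admits a lattice (see \cite{Milnor}).
\end{proof}

\subsection{Nilpotent Lie algebras}\label{subsec:nil}

\begin{thm}\label{thm:twostep}
The dual of every two-step nilpotent Lie algebra has a proper symplectic realization with connected fibers.
\end{thm}

\begin{proof}
Write $\g=U\oplus Z$, where $Z=[\g,\g]$ is central and the bracket is given by $b\colon\wedge^2U\to Z$. Consider $\fl_1:=U\oplus\Hom(U,Z)\oplus Z$ with the Lie bracket
$$[(u,\phi,z),(u',\phi',z')]:=\big(0,\,0,\,\phi(u')-\phi'(u)\big).$$
Bases of $U$ and $Z$ give a basis of $\fl_1$ with structure constants $0,\pm1$. So $\fl_1$ admits a lattice, by Thm.~\ref{thm:lattices} i). The map
$$\g\to\fl_1,\qquad u+z\mapsto\big(u,\tfrac12b(u,\cdot),z\big)$$
is an injective morphism of Lie algebras. Its image contains $Z$, and hence $[\fl_1,\fl_1]$. Now apply Cor.~\ref{cor:derived}.
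\end{proof}

\begin{cor}\label{cor:nil}
For almost every $b\in\Hom(\wedge^2\RR^6,\RR^4)$, the two-step nilpotent Lie algebra defined by $b$ admits no lattice, although its dual has a proper symplectic realization.
\end{cor}

\begin{proof}
The space of brackets has dimension $60$, and almost all of them are surjective. Two surjective brackets define isomorphic Lie algebras exactly when they lie in the same orbit of $GL_6(\RR)\times GL_4(\RR)$. This group has dimension $52$, so its orbits have measure zero. By Thm.~\ref{thm:lattices} i), only countably many of them give Lie algebras that admit a lattice.
\end{proof}

For nilpotent Lie algebras of higher step we have a weaker statement.

\begin{prop}\label{prop:stable}
Let $\g$ be a nilpotent Lie algebra having a basis whose structure constants are algebraic numbers. Then $(\g\oplus\RR^k)^*$ has a proper symplectic realization for some $k\ge0$.
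\end{prop}

\begin{proof}
We have $\g=\g_F\otimes_F\RR$ for a Lie algebra $\g_F$ over a number field $F\subset\RR$. Then $\g_F\otimes_\QQ\RR$ is a direct sum $\g\oplus\g'$, and it admits a lattice by Thm.~\ref{thm:lattices} i). So there is a proper realization $\mu\colon S\to\g^*\times\g'^*$.

Near a point of maximal rank, $\g'^*$ is isomorphic to a product $Q\times B$, where $Q$ is a symplectic ball centered at $0$ and $B\cong\RR^k$ has the zero Poisson structure \cite{We}. On $\mu^{-1}(\g^*\times Q\times B)$, apply Lemma~\ref{lem:constraints} to the pullbacks of Darboux coordinates on $Q$. These commute with all functions pulled back from $\g^*\times B$. Hence $\mu^{-1}(\g^*\times\{0\}\times B)$ is a symplectic submanifold, and $\mu$ restricts to a Poisson map from it onto $\g^*\times B\cong(\g\oplus\RR^k)^*$. This restriction is again a proper surjective submersion.
\end{proof}

\section{Perfect Lie algebras}\label{sec:perfect}

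We turn to semidirect products $\h\ltimes V$ with $\h$ semisimple, which are perfect when $V$ has no trivial summand. Here we use Thm.~\ref{thm:main} in its full form. Symplectic representations are treated in \S\ref{subsec:sympl}, and the Poincar\'e algebras in \S\ref{subsec:poincare}. In \S\ref{subsec:nolattice} we show that the basic examples admit no lattice.

\subsection{Background on arithmetic lattices}

In this section $F:=\QQ(\sqrt2)$, with its two real embeddings, and $\cO:=\ZZ[\sqrt2]$.

\begin{thm}\label{thm:borel}\leavevmode
\begin{itemize}
\item[i)] \emph{(Borel \cite{Borel})} For every semisimple Lie algebra $\h$ there is a Lie algebra $\h_F$ over $F$ which becomes $\h$ under the first real embedding of $F$, and becomes a compact Lie algebra $\fk$ under the second one. Thus $\h_F\otimes_\QQ\RR\cong\h\oplus\fk$.
\item[ii)] \emph{(Borel--Harish-Chandra \cite{BHC}, Mostow--Tamagawa \cite{MT})} Let $\bH$ be a semisimple algebraic group over $\QQ$ such that $\bH(\QQ)$ has no unipotent element other than the identity. Then every arithmetic subgroup is a cocompact lattice in $\bH(\RR)$.
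\end{itemize}
\end{thm}

\begin{rem}\label{rem:arith}
Let $\h_F$ be as in i), and let $\bH$ be a connected semisimple $\QQ$-group whose Lie algebra is $\h_F$, viewed over $\QQ$. Since $\h_F$ embeds in $\fk$, it has no nonzero $\ad$-nilpotent element. So ii) applies to $\bH$.

Let $R$ be a representation of $\bH$ over $\QQ$, and $\Lambda\subset R$ the $\ZZ$-span of a basis. Then the identity component $H$ of $\bH(\RR)$ contains a torsion-free cocompact lattice $\Gamma_H$ that preserves $\Lambda$. One obtains it by intersecting $H$ with a sufficiently deep congruence subgroup.
\end{rem}

\subsection{Symplectic representations}\label{subsec:sympl}

The following theorem generalizes Ex.~\ref{ex:quaternion}.

\begin{thm}\label{thm:sympl}
Let $\h$ be a semisimple Lie algebra, and $V$ a representation of $\h$ with an invariant symplectic form. Then $(\h\ltimes V)^*$ has a proper symplectic realization with connected fibers.
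\end{thm}

\begin{proof}
Take $\h_F$ and $\fk$ as in Thm.~\ref{thm:borel} i). Let $\bH$ be the simply connected semisimple $\QQ$-group with Lie algebra $\h_F$. We extend $V$ to a representation of $\h\oplus\fk$ by letting $\fk$ act trivially.

\smallskip
\noindent{\bf Step 1:} \emph{There is a representation $R$ of $\bH$ over $\QQ$ such that $R\otimes\RR=V\oplus W$, where $W$ is a subrepresentation with an invariant symplectic form.}

Since $\bH$ is simply connected, $V$ is an algebraic representation of $\bH$ over $\RR$. It therefore embeds in a finite sum of copies of the coordinate ring $\QQ[\bH]\otimes\RR$. Now $\QQ[\bH]$ is an increasing union of finite dimensional representations over $\QQ$. So $V\subset U\otimes\RR$ for some finite dimensional representation $U$ over $\QQ$, and by complete reducibility $U\otimes\RR=V\oplus V'$. Put $R:=U\oplus U^*$. Then
$$R\otimes\RR=V\oplus W,\qquad W:=V^*\oplus(V'\oplus V'^*).$$
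The summand $V^*$ has an invariant symplectic form by assumption, and $V'\oplus V'^*$ has a canonical one.

\smallskip
\noindent{\bf Step 2:} \emph{Thm.~\ref{thm:main} applies to $L:=H\ltimes(V\oplus W)$.}

In the notation of Rem.~\ref{rem:arith}, the group $\Gamma:=\Gamma_H\ltimes\Lambda$ is a torsion-free cocompact lattice in $L$. Let $\sigma$ be the symplectic form of $W$, extended by zero on $\h\oplus\fk\oplus V$. When one argument lies in $\h\oplus\fk$ and two lie in $V\oplus W$, the cocycle identity expresses the invariance of the form. In all other cases each of its terms vanishes. We have
$$\fs=\ker\sigma=(\h\ltimes V)\oplus\fk ,$$
and this is a direct sum of Lie algebras because $\fk$ acts trivially on $V$. The ideal $\fn:=W$ satisfies $\fn\cap\fs=0$ and $\fn^\perp=\fs$, so condition a) holds. The connected subgroup $K$ with Lie algebra $\fk$ is compact, as $\fk$ is compact and semisimple. Condition b) now follows from Rem.~\ref{rem:free}.
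\end{proof}

\subsection{The Poincar\'e algebras}\label{subsec:poincare}

For an orthogonal representation, Step 1 above breaks down. For the standard representation of $\fso(p,q)$ we proceed differently. We enlarge $L$ by the scaling that comes from a unit of $F$, so that the dual of the unwanted Galois conjugate of $\RR^{p+q}$ acquires an open orbit.

\begin{thm}\label{thm:poincare}
For all $p,q\ge0$, the dual of $\g:=\fso(p,q)\ltimes\RR^{p+q}$ has a proper symplectic realization with connected fibers.
\end{thm}

\begin{proof}
Put $n:=p+q$. The cases $n\le2$ are covered by Thm.~\ref{thm:metab}, so assume $n\ge3$.

\smallskip
\noindent{\bf Step 1:} \emph{Construction of $L$ and $\Gamma$.}

The quadratic form
$$x_1^2+\dots+x_p^2-\sqrt2\,(x_{p+1}^2+\dots+x_n^2)$$
on $F^n$ has signature $(p,q)$ at the first real embedding, and is positive definite at the second. Let $\bH$ be its special orthogonal group, viewed as a $\QQ$-group by restriction of scalars. Then $H=SO_0(p,q)\times SO(n)$, and $F^n\otimes_\QQ\RR=V\oplus V'$, where $V$ and $V'$ are the standard representations of the two factors. By Rem.~\ref{rem:arith}, $H$ has a torsion-free cocompact lattice $\Gamma_H$ preserving $\cO^n$.

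Let $D$ act as $1$ on $V$ and as $-1$ on $V'$. The unit $u:=3+2\sqrt2$ has Galois conjugate $u^{-1}$. So for $\tau:=\log u$ the operator $e^{\tau D}$ is multiplication by $u$, and it preserves $\cO^n$. Therefore
$$\Gamma:=(\Gamma_H\times\tau\ZZ)\ltimes\cO^n\quad\subset\quad L:=(H\times\RR)\ltimes(V\oplus V')$$
is a torsion-free cocompact lattice, where $t\in\RR$ acts by $e^{tD}$. The Lie algebra of $L$ is $\fl=\fr\ltimes(V\oplus V')$, with $\fr:=\fso(p,q)\oplus\fso(n)\oplus\RR D$.

\smallskip
\noindent{\bf Step 2:} \emph{Construction of $\sigma$ and $\fn$.}

Fix a nonzero $\eta\in V'^*$, extend it by zero on $\fr\oplus V$, and put $\sigma(x,y):=\eta([x,y])$. This is a cocycle by the Jacobi identity. Explicitly, for $a,b\in\fr$,
\begin{equation}\label{eq:sigma}
\sigma\big((a,v,v'),(b,w,w')\big)=\eta(aw')-\eta(bv').
\end{equation}
Consider the linear map $\fr\to V'^*$, $a\mapsto\eta\circ a|_{V'}$. It sends $\fso(n)$ onto the Euclidean orthogonal of $\eta$, and it sends $D$ to $-\eta$. Hence it is surjective. Its kernel is $\fso(p,q)\oplus\fk$, where $\fk$ is the Lie algebra of the stabilizer $K\cong SO(n-1)$ of $\eta$ in $SO(n)$.

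By \eqref{eq:sigma}, an element $(a,v,v')$ is orthogonal to the ideal $\fn:=V'$ exactly when $a\in\fso(p,q)\oplus\fk$. By the surjectivity, it lies in $\ker\sigma$ exactly when moreover $v'=0$. Thus
$$\fs=\ker\sigma=(\fso(p,q)\ltimes V)\oplus\fk=\g\oplus\fk,\qquad \fn^\perp=\fs\oplus\fn .$$
This gives condition a) of Thm.~\ref{thm:main}. Condition b) holds by Rem.~\ref{rem:free}, since $\fk$ commutes with $\g$.
\end{proof}

\subsection{The absence of lattices}\label{subsec:nolattice}

The following statement is an application of classical arguments, which we spell out for completeness.

\begin{prop}\label{prop:nolattice}
The following Lie algebras admit no lattice:
\begin{itemize}
\item[i)] $\fsp_{2n}(\RR)\ltimes\RR^{2n}$, for $n\ge1$,
\item[ii)] $\fso(p,q)\ltimes\RR^{p+q}$, for $p,q\ge1$ and $p+q\ge5$.
\end{itemize}
\end{prop}

\begin{proof}
Write the Lie algebra as $\h\ltimes V$. In both cases $\h$ is simple and noncompact. Let $H\subset GL(V)$ be the connected group with Lie algebra $\h$, and $\widetilde H$ its universal cover. Suppose that $\Gamma$ is a cocompact lattice in $\widetilde H\ltimes V$.

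By Thm.~\ref{thm:lattices} iii), $\Lambda:=\Gamma\cap V$ is a cocompact lattice in $V$. The image $\bar\Gamma$ of $\Gamma$ in $H$ preserves $\Lambda$, so it is discrete. Since $\Gamma$ is cocompact, $H=C\bar\Gamma$ for a compact set $C\subset H$. For $v\in\Lambda\setminus\{0\}$ we get $Hv\subset C(\Lambda\setminus\{0\})$. Consequently,
\begin{equation}\label{eq:closure}
0\notin\overline{Hv}\qquad\text{for all }v\in\Lambda\setminus\{0\}.
\end{equation}

i) The symplectic group is transitive on $V\setminus\{0\}$, which contradicts \eqref{eq:closure}.

ii) By the Borel density theorem \cite[Ch.~V]{Rag}, the lattice $\bar\Gamma$ is Zariski dense in $H$. So the $\bar\Gamma$-invariant quadratic forms on $V$ are the multiples of the given form of signature $(p,q)$. In a basis of $\Lambda$, invariance under $\bar\Gamma$ is a system of linear equations with integer coefficients. Hence a nonzero multiple of the given form is rational in that basis. By Meyer's theorem \cite[Ch.~IV]{Serre}, an indefinite rational quadratic form in at least five variables has a nontrivial rational zero. So $\Lambda$ contains an isotropic vector $v\ne0$. There is a one-parameter subgroup of $H$ that multiplies $v$ by $e^{-t}$, which contradicts \eqref{eq:closure}.
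\end{proof}

\begin{rem}\label{rem:open}
We know no unimodular Lie algebra whose dual fails to have a proper symplectic realization. Two cases that we cannot decide are $\fsl_3(\RR)\ltimes\RR^3$, and the Lie algebra $\RR\ltimes\RR^3$ defined by a non-diagonalizable matrix with eigenvalues $1,1,-2$.
\end{rem}

\appendix
\section{Appendix}

\subsection{A lemma about constraints}

We record the form of Dirac's theory of second class constraints that is used in Appendix~\ref{app:proof} and in Prop.~\ref{prop:stable}.

\begin{lem}\label{lem:constraints}
Let $c_1,\dots,c_r$ be functions on a symplectic manifold $S$, with common zero set $S'$. Assume that the matrix $(\{c_i,c_j\})$ is invertible at all points of $S'$.
\begin{itemize}
\item[i)] $S'$ is a symplectic submanifold.
\item[ii)] Let $z\in S'$, and let $f\in C^\infty(S)$ satisfy $\{f,c_i\}(z)=0$ for all $i$. Then $X_{f|_{S'}}(z)=X_f(z)$. In particular, $\{f|_{S'},f'|_{S'}\}(z)=\{f,f'\}(z)$ for all $f'\in C^\infty(S)$.
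\end{itemize}
\end{lem}

\begin{proof}
Along $S'$, the assumption says that the vectors $X_{c_i}$ are independent and span a symplectic subspace. So $S'$ is a submanifold, and its tangent space is the symplectic orthogonal of that subspace. This proves i). In ii), the vector $X_f(z)$ is tangent to $S'$. Restricting the equation that defines it to $T_zS'$ gives the equation that defines $X_{f|_{S'}}(z)$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{app:proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The subspaces $\fs$ and $\fn$ are $\Ad(K)$-invariant, and $K$ is compact. So we can choose an $\Ad(K)$-invariant subspace $\fm$ with
$$\fl=\fs\oplus\fm,\qquad \fn\subset\fm .$$
Condition a) then gives
\begin{equation}\label{eq:coiso}
\fn^\perp\cap\fm\subset(\fs+\fn)\cap\fm=\fn .
\end{equation}
Put $M:=\Gamma\backslash L$, and endow $M\times\fl^*$ with the symplectic structure \eqref{eq:bracket}. The common zero set of the functions $\ell_m$, for $m\in\fm$, is
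$$S':=M\times\fm^\circ .$$
At a point $(p,\xi)$, the bracket $\{\ell_x,\ell_y\}$ takes the value
$$\beta_\xi(x,y):=\xi([x,y])+\sigma(x,y).$$
Since $\fn$ is an ideal contained in $\fm$, we have
\begin{equation}\label{eq:betasigma}
\beta_\xi(x,y)=\sigma(x,y)\qquad\text{for all }\xi\in\fm^\circ,\ x\in\fl,\ y\in\fn .
\end{equation}

\smallskip
\noindent{\bf Step 1:} \emph{For every $\xi\in\fm^\circ$, the form $\beta_\xi$ is nondegenerate on $\fm$. Hence $S'$ is a symplectic submanifold.}

Let $m\in\fm$ satisfy $\beta_\xi(m,\fm)=0$. By \eqref{eq:betasigma} we have $m\in\fn^\perp$, so $m\in\fn$ by \eqref{eq:coiso}. Using \eqref{eq:betasigma} again we get $\sigma(m,\fm)=0$. As $\fl=\ker\sigma\oplus\fm$, it follows that $m\in\ker\sigma\cap\fm=0$. The second assertion follows from Lemma~\ref{lem:constraints} i).

\smallskip
\noindent{\bf Step 2:} \emph{The projection $S'\to\fm^\circ\cong\fs^*$ is a Poisson map.}

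Fix $z=(p,\xi)\in S'$. By Step 1, for each $x\in\fs$ there is a unique $m_x\in\fm$ such that
\begin{equation}\label{eq:mx}
\beta_\xi(x+m_x,\fm)=0 .
\end{equation}
By \eqref{eq:betasigma} this implies $\sigma(x+m_x,\fn)=0$. Since $x\in\ker\sigma$, we get $m_x\in\fn^\perp$, and then $m_x\in\fn$ by \eqref{eq:coiso}. Therefore, for all $x,y\in\fs$,
$$\beta_\xi(m_x,m_y)=\sigma(m_x,m_y)=0 .$$
Combined with \eqref{eq:mx} for $y$, this gives $\beta_\xi(m_x,y)=0$.

The functions $\ell_{x+m_x}$ and $\ell_x$ agree on $S'$. By \eqref{eq:mx}, Lemma~\ref{lem:constraints} ii) applies to $\ell_{x+m_x}$ at $z$. So
$$\{\ell_x|_{S'},\ell_y|_{S'}\}(z)=\beta_\xi(x+m_x,y)=\beta_\xi(x,y)=\ell_{[x,y]}(\xi),$$
where the last equality holds because $x\in\ker\sigma$. This proves Step 2.

\smallskip
\noindent{\bf Step 3:} \emph{Reduction by $K$ yields the desired realization.}

The group $K$ acts on $M\times\fl^*$ from the right by $(p,\xi)\cdot a:=(pa,\xi\circ\Ad_a)$. This action is free by condition b), and it preserves $S'$. For $k\in\fk$ we have $\sigma(k,\cdot)=0$, so \eqref{eq:bracket} shows that $X_{\ell_k}$ is the infinitesimal generator associated to $k$. Being tangent to $S'$, it restricts to the Hamiltonian vector field of $\ell_k|_{S'}$. So the action on $S'$ is Hamiltonian, with equivariant moment map $(p,\xi)\mapsto\xi|_\fk$.

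The zero level of the moment map is $M\times(\fk\oplus\fm)^\circ\cong M\times\g^*$. Since $[\fk,\g]=0$, we have $[\fk,\fl]\subset\fk\oplus\fm$, so $K$ acts trivially on the second factor. By Marsden--Weinstein reduction \cite{MW}, the quotient
$$S:=(M/K)\times\g^*$$
is a symplectic manifold, and brackets of $K$-invariant functions on $S'$ descend to brackets on $S$. For $x\in\g$ the function $\ell_x$ is $K$-invariant. By Step 2, the projection $S\to\g^*$ is thus a Poisson map. It is a surjective submersion, and it is proper with connected fibers because $M/K$ is compact and connected.
\end{proof}

\end{document}
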